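\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\SL}{\mathbf{SL}(3,\mathbb{R})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Neck Separation via Normal Families]{Neck Separation of Convex $\rp^2$ Structures via Normal Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loftin proved that the moduli space of regular convex $\rp^2$ structures on a closed surface of genus $g\ge2$ is homeomorphic to the total space of the bundle of regular cubic differentials over $\overline{\mathcal M}_g$. We give a short proof. Continuity in one direction comes from a normal families argument for the conformal developing maps, and in the other from a normal families argument for their inverses. The first argument also determines the projective geometry of an end from the residue of the differential. The proof needs no estimates on degenerating collars, no asymptotic integration of differential equations, and no coordinates on the space of $\rp^2$ structures.
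\end{abstract}

\maketitle

\section{Introduction}

A convex $\rp^2$ surface is the quotient of a properly convex domain $\Omega\subset\rp^2$ by a group of projective transformations acting freely and properly. The hyperbolic affine sphere over $\Omega$ equips the surface with a complete metric, the Blaschke metric, and with a holomorphic cubic differential \cite{cy77,cy86,wang}. On a closed surface, this identifies convex $\rp^2$ structures with pairs $(\Sigma,U)$ of a conformal structure and a cubic differential, by work of Labourie \cite{labourie} and Loftin \cite{loftin01}. Loftin later carried the identification to the boundary of moduli space. There $\Sigma$ acquires nodes, $U$ acquires poles of order at most three, and the projective surface comes apart along necks of three explicit kinds. These degenerate objects are called \emph{regular}. Our purpose is to give a short proof of his result.

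\begin{thm}[Loftin \cite{neck}]\label{main}
For every closed oriented surface $S$ of genus $g\ge2$, the affine sphere construction is a homeomorphism from the total space $\overline{\mathcal V}_g$ of the bundle of regular cubic differentials over $\overline{\mathcal M}_g$ onto the moduli space $\mathcal R^{\rm aug}_S$ of regular convex $\rp^2$ structures on $S$.
\end{thm}

We work on the universal cover, where the whole correspondence is carried by one conformal map $\delta\colon\disk\to\Omega$ from the unit disk. If a sequence of cubic differentials converges, an interior estimate makes the maps $\delta_j$ a normal family. If a sequence of projective structures converges, the inverse maps $\delta_j^{-1}$ form a normal family because they are bounded, and their limit is onto because the ends of the limit surface are punctures. Neither argument looks inside a neck.

We also prove that the correspondence is a bijection. The first argument, applied to translates of a half-plane covering a puncture, shows that a pole of order at most three gives a regular end and computes its type. The converse is proved for all types at once, from the fact that a regular end is encircled by loops of bounded length.

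\subsection{Earlier work}
The proof in \cite{neck} starts from \cite{loftin04}, where the end belonging to a residue is found by barriers and asymptotic integration of ordinary differential equations. For the converse it uses the analysis of cusps by Benoist-Hulin \cite{bh}, and treats the other three kinds of end in turn. Nie \cite{nie} has extended this dictionary to poles of all orders. For families, Loftin builds uniform super-solutions from Wolpert's grafting metrics. He proves continuity of the inverse by a study of Benz\'ecri limits, using the thick-thin decomposition, Goldman's gluing theorem and a gradient estimate.

The closest work to ours is that of Loftin-Zhang \cite{lz}, who simplify half of Loftin's proof. They construct coordinates of Fenchel-Nielsen type near each regular structure, which takes up most of their paper, and then apply invariance of domain. The present argument replaces both halves, and the dictionary as well. It does not produce their coordinates.

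Apart from textbook results, we quote four things: the classical description of $\overline{\mathcal M}_g$ (Theorem \ref{dm}), existence and uniqueness of affine spheres (Theorem \ref{sphere}), the theorems of Benz\'ecri and Benoist-Hulin on convex domains (Theorem \ref{compact}), and the list (\ref{forms}) of possible holonomy matrices. Each of these, in some form, is also an input to \cite{neck}.

Several ideas are borrowed. Extracting uniform bounds from Benz\'ecri's theorem is the method of \cite{bh}. Bounding the Blaschke metric below by the hyperbolic metric, identifying limits by uniqueness, and finding loops of bounded length around an end all occur in \cite{neck}. Comparison with \c{T}i\c{t}eica's example is basic to \cite{loftin04,dw,nie}. Convergence statements like Proposition \ref{forward} are proved in \cite{dw,neck,nie-poly} by integrating the frame equations.

\subsection{Outline}
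Section \ref{top} defines the two spaces and describes their topologies in parallel terms. Section \ref{affine} recalls what we need about affine spheres and proves three estimates. In Section \ref{to-rp2} we pass from differentials to projective structures. In Section \ref{to-cubic} we go back, and finish the proof of Theorem \ref{main}.

\section{Definitions and topology}\label{top}

The definitions in the first two subsections are those of \cite{neck}. Throughout, $F$ is a connected oriented surface of finite type with $\chi(F)<0$.

\subsection{Convex $\rp^2$ surfaces and their ends}\label{ends}
Consider pairs $(\Omega,\Gamma)$ of a properly convex domain and a representation $\Gamma\colon\pi_1F\to\SL$ for which there is a $\Gamma$-equivariant diffeomorphism $\tilde F\to\Omega$. This diffeomorphism orients $\Omega$. Topologize the pairs by Hausdorff convergence of domains and pointwise convergence of representations. Their quotient by $\SL$ is the \emph{Goldman space} $\mathcal G_F$.

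The projection from a metrizable space to its quotient by a group of homeomorphisms is open. So such a quotient is first countable, and a convergent sequence in it lifts to a sequence converging to any given lift of the limit. We use this without further comment.

The \emph{holonomy} $H$ of an end is the image under $\Gamma$ of a simple loop around it, oriented with the end on its left. By \cite{marquis10,marquis12} (see also \cite[\S2.2]{lz}), in a suitable basis $e_1,e_2,e_3$ it is one of
\begin{equation}\label{forms}
\begin{pmatrix}\lambda&0&0\\0&\mu&0\\0&0&\nu\end{pmatrix},\qquad
\begin{pmatrix}\lambda&1&0\\0&\lambda&0\\0&0&\nu\end{pmatrix},\qquad
\begin{pmatrix}1&1&\frac12\\0&1&1\\0&0&1\end{pmatrix}.
\end{equation}
The eigenvalues are positive, with $\lambda>\mu>\nu$ in the first case and $\lambda\ne\nu$ in the second. The three cases are called \emph{hyperbolic}, \emph{quasi-hyperbolic} and \emph{parabolic}. Note that the eigenvalues determine the conjugacy class.

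Let $\mathcal C\subset\re^3$ be an open convex cone over $\Omega$, and let $x_1,x_2,x_3$ be the coordinates in this basis. By the Perron-Frobenius theorem, a linear automorphism of a proper cone has an eigenvector in the closed cone whose eigenvalue is the spectral radius. Thus $H$, and not $-H$, preserves $\mathcal C$. Apply the theorem to $H^{\pm1}$, acting on $\mathcal C$ and on the dual cone. After changing signs in the basis, we find:
\begin{itemize}
\item if $H$ is hyperbolic, then $e_1,e_3\in\overline{\mathcal C}$, and $x_1,x_3>0$ on $\mathcal C$;
\item if $H$ is quasi-hyperbolic, then $e_1,e_3\in\overline{\mathcal C}$, and $x_2,x_3\neq0$ on $\mathcal C$;
\item if $H$ is parabolic, then $e_1\in\overline{\mathcal C}$, and $x_3\ne0$ on $\mathcal C$.
\end{itemize}

In the hyperbolic case, the \emph{principal segment} $\ell=\{[x_1,0,x_3]:x_1,x_3>0\}$ lies in $\overline\Omega$ and divides $\{x_1,x_3>0\}$ into two triangles. The end has \emph{bulge $-\infty$} if $\ell\subset\partial\Omega$; by convexity, it is enough that $\ell$ meet $\partial\Omega$. It has \emph{bulge $+\infty$} if $\Omega$ contains one of the two triangles, or equivalently if $[e_2]\in\partial\Omega$. These conditions exclude each other. Together they would make $\Omega$ a triangle, whose automorphism group is virtually abelian.

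An end is \emph{regular} if it is parabolic, quasi-hyperbolic, or hyperbolic with bulge $\pm\infty$. Two regular ends form a \emph{regular neck} if their holonomies are inverse up to conjugacy and, in the hyperbolic case, their bulges are opposite.

\subsection{The augmented spaces}\label{aug}
A \emph{multicurve} $c$ on $S$ is a possibly empty set of disjoint, essential, pairwise non-homotopic simple loops, taken up to isotopy. A \emph{regular convex $\rp^2$ structure with necks $c$} is a choice of a point of $\mathcal G_F$ for each component $F$ of $S-c$, such that the two ends at each loop of $c$ form a regular neck. As $c$ varies, these make up the augmented Goldman space $\mathcal G_S^{\rm aug}$.

Suppose $Y$ has necks $d\subset c$. Each component $F$ of $S-c$ lies in a component of $S-d$, on which $Y$ is given by a pair $(\Omega,\Gamma)$. Put
$$Y|_F=[\Omega,\Gamma|_{\pi_1F}]\in\mathcal G_F.$$
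This is the pulling map of \cite{neck}; it leaves the domain unchanged. If $X$ has necks $c$, a basic neighborhood of $X$ consists of all $Y$ with necks contained in $c$ for which each $Y|_F$ lies in a given open neighborhood of $X|_F$. So $\mathcal G_S^{\rm aug}$ is first countable, and $X_j\to X$ if and only if
\begin{equation}\label{conv}
\begin{gathered}
c_j\subset c\ \text{ for large }j,\text{ and}\\
X_j|_F\to X|_F\ \text{ for each component $F$ of $S-c$},
\end{gathered}
\end{equation}
where $c_j$ is the multicurve of $X_j$. The space $\mathcal R^{\rm aug}_S$ is the quotient of $\mathcal G_S^{\rm aug}$ by the mapping class group $MCG(S)$.

\subsection{The topology of regular cubic differentials}
A marked conformal structure on $F$, whose ends may be punctures or holes, is recorded by its deck representation $\rho\colon\pi_1F\to\Aut\disk$. Consider pairs $(\rho,U)$, where $U$ is a $\rho$-invariant holomorphic cubic differential on $\disk$. Topologize them by pointwise convergence of $\rho$ and locally uniform convergence of $U$, and let $\mathcal K_F$ be their quotient by $\Aut\disk$. To restrict a pair to a subsurface, we restrict $\rho$ and keep $U$.

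A marked noded Riemann surface $\Sigma$ with nodes $c$ is given by a marked conformal structure, all of whose ends are punctures, on each component of $S-c$. We write $\Sigma^{\rm reg}$ for the complement of the nodes. These surfaces form the augmented Teichm\"uller space $\overline{\mathcal T}_S$, topologized as in Subsection \ref{aug} by the conjugacy classes of the restrictions $\rho|_{\pi_1F}$. This is the usual topology \cite{abikoff,harvey}, \cite[\S2]{wolpert08}: for a pants decomposition containing $c$, it asks that the Fenchel-Nielsen lengths converge, along with the twists about the loops not in $c$.

If $U=(R+O(z))\,dz^3/z^3$ at a puncture $z=0$, then $R$ is the \emph{residue} of $U$. A holomorphic cubic differential on $\Sigma^{\rm reg}$ is \emph{regular} if it has this form at every puncture, and the two residues at each node sum to zero. The following facts are classical \cite{bers,wolpert90}; we use the formulation of Hubbard-Koch \cite{hk}.

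\begin{thm}\label{dm}
Take the open set of surfaces in $\overline{\mathcal T}_S$ with nodes contained in $c$, and let $\mathcal Q_c$ be its quotient by the Dehn twists about $c$.
\begin{enumerate}
\item[(i)] $\mathcal Q_c$ is a complex manifold, and its small open sets are orbifold charts for $\overline{\mathcal M}_g$. The surfaces it parametrizes form a proper flat family $\mathcal X_c\to\mathcal Q_c$, in which the markings by the components of $S-c$ vary continuously.
\item[(ii)] Off the nodes, the hyperbolic metrics of the fibers are continuous on $\mathcal X_c$. By elliptic regularity, so are their derivatives along the fibers.
\item[(iii)] The regular cubic differentials on the fibers form a holomorphic vector bundle $\mathcal V_c\to\mathcal Q_c$, the direct image of the cube of the relative dualizing sheaf.
\end{enumerate}
\end{thm}

By definition, the bundles $\mathcal V_c$ provide the orbifold charts of $\overline{\mathcal V}_g$, whose points are the isomorphism classes of pairs $(\Sigma,U)$. They pull back to a vector bundle $\mathcal K^{\rm aug}_S$ over $\overline{\mathcal T}_S$, which is first countable. The map $\mathcal K_S^{\rm aug}\to\overline{\mathcal V}_g$ is continuous, open and onto, and its fibers are the orbits of $MCG(S)$. Hence
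$$\overline{\mathcal V}_g=MCG(S)\backslash\mathcal K^{\rm aug}_S.$$

\begin{lem}\label{same}
A sequence $X_j=(\Sigma_j,U_j)$ converges to $X=(\Sigma,U)$ in $\mathcal K_S^{\rm aug}$ if and only if \eqref{conv} holds, with the restrictions taken in $\mathcal K_F$.
\end{lem}

\begin{proof}
Either condition implies $\Sigma_j\to\Sigma$. So assume this, and regard the surfaces as fibers of $\mathcal X_c$. Fix $F$, and let $p$ be a universal covering by $\disk$ of the corresponding component of $\Sigma^{\rm reg}$, with deck representation $\rho$. Trivializing the family off the nodes, we embed larger and larger compact cores of this component in $\Sigma_j^{\rm reg}$. The embeddings respect the markings, and by (ii) they are asymptotically isometric. Choose universal coverings $p_j$ of the components which receive them, so that the lifted embeddings fix $0$ and the positive real direction there. The lifts then tend to the identity. Hence $p_j\to p$, and the deck representations satisfy $\rho_j|_{\pi_1F}\to\rho$.

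If also $A_j(\rho_j|_{\pi_1F})A_j^{-1}\to\rho$ with $A_j\in\Aut\disk$, then $A_j$ tends to the identity. One sees this from the attracting fixed points of three pairwise noncommuting nonperipheral elements. So $X_j|_F\to X|_F$ means exactly that $p_j^*U_j\to p^*U$ locally uniformly.

Take a frame $\omega_1,\dots,\omega_N$ of $\mathcal V_c$ near $\Sigma$, and write $U_j=\sum t_j^m\omega_m$ and $U=\sum t^m\omega_m$. For each $F$ we have $p_j^*\omega_m\to p^*\omega_m$, so $t_j\to t$ implies $p_j^*U_j\to p^*U$. Conversely, the $\omega_m$ are linearly independent on $\Sigma^{\rm reg}$. So in the union of the disks, one for each $F$, there are $N$ points at which the matrix of values of the $p^*\omega_m$ is invertible. Convergence of the $p_j^*U_j$ at these points gives $t_j\to t$.
\end{proof}

\section{Hyperbolic affine spheres}\label{affine}

\subsection{Developing maps}
We use affine spheres only through the next two theorems and one example. The normalization of the cubic differential is that of \cite{neck}.

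\begin{thm}\label{sphere}
\begin{enumerate}
\item[(i)] Every properly convex domain $\Omega$ carries a complete Riemannian metric $h_\Omega$, the Blaschke metric, and a real cubic form $P_\Omega$. Both are natural under projective maps. For either orientation, $P_\Omega=\Re U$ for a holomorphic cubic differential $U$, and $h_\Omega$ has curvature
\begin{equation}\label{wang-eq}
\kappa=-1+2\|U\|^2.
\end{equation}
\item[(ii)] Let $U$ be a holomorphic cubic differential on a simply connected domain $D\subset\co$, with $U\not\equiv0$ if $D=\co$. There is a diffeomorphism $\delta$ from $D$ onto a properly convex domain $\Omega$ such that $\delta^*h_\Omega$ is conformal and $\delta^*P_\Omega=\Re U$. It is unique up to composition with an element of $\SL$.
\end{enumerate}
\end{thm}

Part (i) is due to Cheng-Yau \cite{cy77,cy86} and Wang \cite{wang}. Their work also reduces (ii) to the existence and uniqueness of a complete conformal metric satisfying (\ref{wang-eq}). That result goes back to \cite{wan,wan-au,dw,li}, and is stated in this generality in \cite[Theorem 1.1]{nie}. We call $\delta$ a \emph{developing map} for $U$.

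The example is \c{T}i\c{t}eica's; see \cite{loftin04,dw}. If $U=2a^3dw^3$ on $\co$ with $a\ne0$, and $a_1,a_2,a_3$ are the cube roots of $a^3$, then
\begin{equation}\label{tit}
\delta_T(w)=\big[e^{2\Re(a_1w)},\,e^{2\Re(a_2w)},\,e^{2\Re(a_3w)}\big]
\end{equation}
is a developing map. Its image is a triangle.

Given $[\rho,U]\in\mathcal K_F$, let $\delta\colon\disk\to\Omega$ be a developing map for $U$. By uniqueness, $\delta\circ\rho(\gamma)=\Gamma(\gamma)\circ\delta$ for a representation $\Gamma$. This defines
$$\Phi_F\colon\mathcal K_F\to\mathcal G_F,\qquad[\rho,U]\mapsto[\Omega,\Gamma].$$
It is a bijection. The inverse is obtained by uniformizing the oriented surface $(\Omega,h_\Omega)$, which is conformally a disk because $\chi(F)<0$. The maps $\Phi_F$ commute with restriction to subsurfaces and with changes of marking.

\subsection{Compactness of convex domains}

\begin{thm}\label{compact}
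\begin{enumerate}
\item[(i)] {\rm(Benz\'ecri \cite{benzecri})} The group $\SL$ acts cocompactly on the space of properly convex domains with a marked interior point.
\item[(ii)] {\rm(Benoist-Hulin \cite{bh}; see also \cite[Theorem 4.4]{dw})} If $\Omega_j\to\Omega$, then $h_{\Omega_j}\to h_\Omega$ and $P_{\Omega_j}\to P_\Omega$ in $C^\infty_{\rm loc}(\Omega)$.
\end{enumerate}
\end{thm}

It follows, as observed in \cite{bh}, that $\|U\|$ is bounded by a universal constant, and that the Blaschke metric is uniformly bi-Lipschitz to the Hilbert metric. Writing $u\preceq v$ for $v-u\in\overline{\mathcal C}$, we recall that the Hilbert distance between $[u]$ and $[v]$, for $u,v\in\mathcal C$, is
\begin{equation}\label{hilbert}
\inf\{\log(\alpha'/\alpha):\ \alpha,\alpha'>0,\ \ \alpha u\preceq v\preceq\alpha'u\}.
\end{equation}

Isothermal coordinates depend continuously on the metric in the $C^\infty$ topology \cite{ab,es}. So if $\Omega_j\to\Omega$, then near each point of $\Omega$ there are conformal charts for $h_{\Omega_j}$ converging smoothly to a conformal chart for $h_\Omega$. In these charts the theorems of Montel, Weierstrass and Hurwitz apply to conformal maps into or out of $\Omega_j$.

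\subsection{Estimates on Blaschke metrics}

\begin{lem}\label{est}
Let $D$ be a disk or half-plane with hyperbolic metric $k$. Let $\delta\colon D\to\Omega$ be a developing map for $U=q\,dz^3$, and write $h=\delta^*h_\Omega=e^\psi|dz|^2$. There is a universal constant $C$ such that:
\begin{enumerate}
\item[(a)] $h\ge k$ and $|q|^{2/3}\le Ce^\psi$.
\item[(b)] If $|q|\le M$ on a closed disk in $D$ with center $z_0$ and radius $r$, then
$e^{\psi(z_0)}\le\max\{8r^{-2},(2M)^{2/3}\}$.
\item[(c)] $\|d\psi\|_h\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $h$ is complete and $\kappa\ge-1$, the first inequality is the Ahlfors-Schwarz lemma in Yau's form \cite{yau}. The second is the universal bound on $\|U\|^2=|q|^2e^{-3\psi}$.

(b) This is Ahlfors's argument. The hyperbolic metric $k_r$ of the smaller disk satisfies $k_r\ge4r^{-2}|dz|^2$, with equality at $z_0$. Write $h=e^uk_r$. Since $u\to-\infty$ at the boundary, it has an interior maximum. At that point $\kappa\ge-e^{-u}$, so $e^u(1-2\|U\|^2)\le1$. If $\|U\|^2\le\frac14$ there, then $\max e^u\le2$. Otherwise $e^\psi\le(2M)^{2/3}$ there, and $\max e^u\le(2M)^{2/3}r^2/4$. Finally $e^{\psi(z_0)}\le4r^{-2}\max e^u$.

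(c) Suppose $\|d\psi_j\|(z_j)\to\infty$ for a sequence of developing maps $\delta_j$. By Theorem \ref{compact}, we may assume that the pointed domains $(\Omega_j,\delta_j(z_j))$ converge. Take smoothly convergent conformal charts $\zeta_j\colon\disk\to\Omega_j$ with $\zeta_j(0)=\delta_j(z_j)$, and write $\zeta_j^*h_{\Omega_j}=e^{\phi_j}|dz|^2$. The $\phi_j$ converge smoothly. Along a subsequence we may orient the charts so that the injective maps $f_j=\delta_j^{-1}\circ\zeta_j$ are holomorphic. Now
$$\psi_j\circ f_j=\phi_j-2\log|f_j'|,$$
and $|f_j''(0)/f_j'(0)|\le4$ by Bieberbach's inequality. So $\|d\psi_j\|(z_j)$ is bounded, a contradiction.
\end{proof}

\section{From cubic differentials to convex $\rp^2$ structures}\label{to-rp2}

\subsection{Convergence of developing maps and holonomy}

\begin{prop}\label{forward}
Let $U_j$ and $U$ be holomorphic cubic differentials on $D_j$ and $D$, with $U_j\to U$ locally uniformly. Assume either that $D_j=D=\disk$, or that the $D_j$ are half-planes exhausting $D=\co$ and $U$ is a nonzero constant multiple of $dw^3$. Let $\delta\colon D\to\Omega$ be a developing map for $U$. Then along a subsequence there are developing maps $\delta_j\colon D_j\to\Omega_j$ for $U_j$ such that $\Omega_j\to\Omega$, and $\delta_j\to\delta$ in $C^\infty_{\rm loc}$.
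\end{prop}

\begin{proof}
By Benz\'ecri's theorem, we may choose the $\delta_j$ so that a subsequence of $(\Omega_j,\delta_j(0))$ converges to some $(\Omega',x')$. The metrics $h_{\Omega_j}$ converge to the complete metric $h_{\Omega'}$. So for each $r$, the balls of radius $r$ about $\delta_j(0)$ eventually lie in one compact subset of $\Omega'$. By Lemma \ref{est}(b), the $\delta_j$ are uniformly Lipschitz on compact sets. A subsequence therefore converges locally uniformly to a map $\delta'\colon D\to\Omega'$. The convergence is smooth because the maps are conformal.

By Lemma \ref{est}(a), $\delta'^*h_{\Omega'}=\lim\delta_j^*h_{\Omega_j}$ is a conformal metric which dominates $k$ in the first case, and a positive multiple of $|dw|^2$ in the second. So it is complete. Thus $\delta'$ is a local isometry from a complete surface, hence a covering, hence a diffeomorphism. Also $\delta'^*P_{\Omega'}=\Re U$. By uniqueness, $\delta=A\delta'$ for some $A\in\SL$. Replace $\delta_j$ by $A\delta_j$.
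\end{proof}

Holonomy converges along with the developing maps. Indeed, suppose that $\delta_j\circ\tau_j=H_j\circ\delta_j$ and $\delta\circ\tau=H\circ\delta$, where $\tau_j\to\tau$ are automorphisms of $D_j$ and $D$. A projective map is determined continuously by four points in general position and their images. Hence $H_j\to H$.

\begin{cor}\label{cont}
The map $\Phi_F$ is continuous.
\end{cor}

\begin{proof}
Suppose $(\rho_j,U_j)\to(\rho,U)$. By the above, every subsequence of $\Phi_F[\rho_j,U_j]$ has a further subsequence converging to $\Phi_F[\rho,U]$.
\end{proof}

\subsection{The end belonging to a residue}
The next statement is Loftin's \cite{loftin04}. We deduce it from Lemma \ref{est} and Proposition \ref{forward}.

\begin{thm}\label{residue}
Suppose that an end of $[\rho,U]\in\mathcal K_F$ is a puncture, at which $U$ has a pole of order at most three and residue $R$. Then this end of $\Phi_F[\rho,U]$ is regular. Its holonomy $H$ has eigenvalues $e^{4\pi\Re a_m}$, where $a_1,a_2,a_3$ are the roots of $2a^3=-iR$. It is hyperbolic exactly when $\Re R\ne0$. The bulge is $-\infty$ if $\Re R>0$, and $+\infty$ if $\Re R<0$.
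\end{thm}

\begin{proof}
Uniformize by the upper half-plane, so that the loop around the end acts by $w\mapsto w+2\pi$. Then $z=e^{iw}$ is a coordinate at the puncture, and $U=q(w)\,dw^3$ with $q\to-iR$ uniformly as $\Im w\to\infty$. The developing map satisfies $\delta(w+2\pi)=H\delta(w)$.

First let $R=0$. Lemma \ref{est}(b), with $r=\frac12\Im w$, shows that $e^\psi\to0$ uniformly as $\Im w\to\infty$. So the Hilbert distance from $\delta(iy)$ to $H\delta(iy)$ tends to $0$ as $y\to\infty$. The largest and smallest eigenvalues of $H$ have eigen-covectors which are positive on $\mathcal C$. Thus an inequality $\alpha v\preceq Hv\preceq\alpha'v$ with $v\in\mathcal C$ places all the eigenvalues in $[\alpha,\alpha']$. By (\ref{hilbert}) they are all equal, and $H$ is parabolic.

Now let $R\neq0$, and take any sequence $y_j\to\infty$. The map $w\mapsto\delta(w+iy_j)$ is a developing map for $q(w+iy_j)\,dw^3$ on $\{\Im w>-y_j\}$. By Proposition \ref{forward} and (\ref{tit}), along a subsequence there are $A_j\in\SL$ with
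\begin{equation}\label{rescale}
A_j\delta(\,\cdot+iy_j)\to\delta_T\ \text{ in }C^\infty_{\rm loc},\qquad
A_jHA_j^{-1}\to\operatorname{diag}\big(e^{4\pi\Re a_m}\big).
\end{equation}
This gives the eigenvalues. They are distinct exactly when $a_m^3\notin\re$, that is, when $\Re R\ne0$. Otherwise $H$ is quasi-hyperbolic, and we are done.

It remains to find the bulge when $\Re R\ne0$. Order the roots so that $\Re a_1>\Re a_2>\Re a_3$, and choose $t\in(0,1)$ so that $b=a_2-ta_1-(1-t)a_3$ is purely imaginary. In the coordinates of Subsection \ref{ends}, the function
$$\beta=\log|x_2|-t\log|x_1|-(1-t)\log|x_3|$$
is defined on $\rp^2$ off the coordinate lines, and is invariant under $H$. Rescaling the eigenbasis changes it by a constant. So $d\beta$ depends only on $H$, and varies continuously as $H$ moves in its conjugacy class. By (\ref{rescale}), and since $y_j$ was arbitrary, $\beta(\delta(iy))$ is defined for large $y$ and
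$$\lim_{y\to\infty}\frac d{dy}\,\beta(\delta(iy))=2\Re(ib)=-2\Im b.$$
We have $\Im b\cdot\Im a_2=\Re(b\bar a_2)=\frac32|a_2|^2>0$. The middle root $a_2$ makes an angle less than $\pi/6$ with the imaginary axis, so $\Im a_2$ and $\Im(2a_2^3)=-\Re R$ have opposite signs. Therefore $\beta(\delta(iy))$ tends to $-\infty$ if $\Re R>0$, and to $+\infty$ if $\Re R<0$.

Move $\delta(iy)$ by a power of $H$ to a point $[x_1,x_2,1]$ with $1\le x_1\le\lambda/\nu$. At such points $\beta=\log|x_2|+O(1)$. These points have the form $\delta(iy+2\pi n)$, so they leave every compact subset of $\Omega$ as $y\to\infty$. If $\beta\to-\infty$, they accumulate on $\ell$, which therefore meets $\partial\Omega$, and the bulge is $-\infty$. If $\beta\to+\infty$, they tend to $[e_2]$, and the bulge is $+\infty$.
\end{proof}

\begin{rem}
The sign of the bulge agrees with \cite[Theorem 1.3]{nie}, and is opposite to the one recorded in the 2015 preprint of \cite{neck}. All that matters below is that it changes with the sign of $\Re R$.
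\end{rem}

\begin{cor}\label{match}
Two ends as in Theorem \ref{residue}, with residues $R$ and $R'$, form a regular neck if and only if $R+R'=0$.
\end{cor}

\begin{proof}
The numbers $2\Re a_m$ are the roots of $x^3-3|R/2|^{2/3}x-\Im R$. So the holonomies are inverse up to conjugacy exactly when $|R'|=|R|$ and $\Im R'=-\Im R$, that is, when $R'$ is $-R$ or $\bar R$. If $\Re R=0$, these coincide. If not, only $R'=-R$ gives opposite bulges.
\end{proof}

\section{From convex $\rp^2$ structures to cubic differentials}\label{to-cubic}

\subsection{Regular ends}
The converse of Theorem \ref{residue} is due to Benoist-Hulin \cite{bh} in the parabolic case, and to Loftin \cite{neck} and Nie \cite{nie} in the others. One argument covers all of them.

\begin{thm}\label{pole}
A regular end of $[\Omega,\Gamma]\in\mathcal G_F$ is conformally a puncture, at which the cubic differential has a pole of order at most three.
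\end{thm}

\begin{proof}
Use the basis of Subsection \ref{ends}. Put $\xi=e_1$ if $H$ is parabolic, $\xi=\pm e_2$ if the bulge is $+\infty$, and $\xi=e_1+e_3$ in the other two cases, so that $\xi\in\partial\mathcal C$. Fix $v\in\mathcal C$, and for $s>0$ let $p_s=[\xi+sv]\in\Omega$. The vector $\xi$ is a sum of eigenvectors lying in $\overline{\mathcal C}$, while $v$ and $Hv$ are interior. So for some $B>1$, the inequalities
$$B^{-1}u\preceq Hu\preceq Bu$$
hold for $u=\xi$ and $u=v$, and hence for $u=\xi+sv$. By (\ref{hilbert}), there is a path $\sigma_s$ from $p_s$ to $Hp_s$ of Blaschke length at most $L$, with $L$ independent of $s$.

As $s\to0$, the point $p_s$ leaves every compact subset of $\langle H\rangle\backslash\Omega$. If $H$ is not parabolic, this is because the translates of a compact subset of $\Omega$ by $H^n$ accumulate, as $|n|\to\infty$, only at $[e_1]$ and $[e_3]$, whereas $p_s$ tends to a different boundary point. If $H$ is parabolic, the function $(2x_1x_3-x_2^2)/x_3^2$ is continuous and $H$-invariant on $\Omega$, and its absolute value at $p_s$ tends to infinity.

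By Lemma \ref{est}(a), the paths $\sigma_s$ have hyperbolic length at most $L$ as well. For a hyperbolic element of $\Aut\disk$, the set of points moved a distance at most $L$ is compact modulo that element. So the deck transformation corresponding to $H$ is parabolic, and the end is a puncture.

Identify $\Omega$ with the upper half-plane as in the proof of Theorem \ref{residue}, and write $h=e^\psi|dw|^2$ and $U=q\,dw^3$. The bound on hyperbolic length keeps $\Im w(p_s)$ away from $0$. So $\Im w(p_s)\to\infty$, and then $\Im w\to\infty$ uniformly on $\sigma_s$. The Euclidean length of $\sigma_s$ is at least $2\pi$, so $e^{\psi/2}\le L/2\pi$ at one of its points. By Lemma \ref{est}(c), $\psi$ varies by at most $CL$ along $\sigma_s$. Lemma \ref{est}(a) now bounds $|q|$ on $\sigma_s$, independently of $s$.

In the coordinate $z=e^{iw}$, the $\sigma_s$ are closed curves which wind once around $0$ and shrink to it. By the maximum principle, $q$ is bounded near $z=0$. Since $U=iq\,dz^3/z^3$, this proves the theorem.
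\end{proof}

\subsection{Convergence of uniformizations}

\begin{prop}\label{backward}
The map $\Phi_F^{-1}$ is continuous at every point of $\mathcal G_F$ all of whose ends are conformally punctures.
\end{prop}

No condition is placed on the ends of the nearby structures. This is what allows us to apply the proposition to restrictions.

\begin{proof}
Let $(\Omega_j,\Gamma_j)\to(\Omega,\Gamma)$, where the limit is such a point. As in Corollary \ref{cont}, we may pass to subsequences freely. Fix $x\in\Omega$, and let $f_j\colon\Omega_j\to\disk$ be orientation-preserving conformal diffeomorphisms with $f_j(x)=0$. By the theorems of Montel and Hurwitz, $f_j\to f$ in $C^\infty_{\rm loc}(\Omega)$, where $f$ is holomorphic or antiholomorphic, and is constant or injective. Since $f(x)=0$, it takes values in $\disk$.

Let $\rho_j=f_j\Gamma_jf_j^{-1}$. For each $\gamma\in\pi_1F$,
$$\rho_j(\gamma)(0)=f_j(\Gamma_j(\gamma)x)\to f(\Gamma(\gamma)x)\in\disk.$$
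So we may assume $\rho_j\to\rho$, and then $f\circ\Gamma(\gamma)=\rho(\gamma)\circ f$. A limit of discrete faithful representations of a nonelementary group in $\Aut\disk$ is discrete and faithful \cite{chuckrow,jorgensen}. Since $\pi_1F$ is torsion-free, $\rho$ acts freely. Hence $f$ is not constant, and so it is injective.

Next we show that $f$ is onto. The induced map $\bar f\colon\Gamma\backslash\Omega\to\rho\backslash\disk$ is open and injective on $\pi_1$. By the Schwarz lemma it does not increase hyperbolic length. All ends of $\Gamma\backslash\Omega$ are punctures, so points which leave every compact set lie on essential loops of hyperbolic length tending to $0$. The same then holds for their images, which must also leave every compact set. Thus $\bar f$ is proper as well as open, and so it is onto. As $f(\Omega)$ is $\rho$-invariant, $f(\Omega)=\disk$.

Moreover $f$ preserves orientation. To see this, fix three pairwise noncommuting nonperipheral elements of $\pi_1F$. The cyclic order of their attracting fixed points is the same for all marked conformal structures on $F$, and reverses with the orientation of $F$. Since $\rho_j\to\rho$, the order for $\rho$ is the order for $\rho_j$.

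We now have $f_j^{-1}\to f^{-1}$ in $C^\infty_{\rm loc}(\disk)$. By Theorem \ref{compact}(ii),
$$\Re U_j=(f_j^{-1})^*P_{\Omega_j}\longrightarrow(f^{-1})^*P_\Omega=\Re U,$$
where $[\rho_j,U_j]=\Phi_F^{-1}[\Omega_j,\Gamma_j]$ and $[\rho,U]=\Phi_F^{-1}[\Omega,\Gamma]$. So $(\rho_j,U_j)\to(\rho,U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $\Phi_F$ on each component of a marked noded surface with a regular cubic differential. By Theorem \ref{residue} and Corollary \ref{match}, this defines an $MCG(S)$-equivariant map
$$\Phi\colon\mathcal K^{\rm aug}_S\to\mathcal G^{\rm aug}_S.$$
It is injective because each $\Phi_F$ is, and it is onto by Theorem \ref{pole} and Corollary \ref{match}. It preserves the multicurve, and $\Phi(X)|_F=\Phi_F(X|_F)$ whenever the restriction is defined.

Both spaces are first countable, and by Lemma \ref{same} convergence in both is described by (\ref{conv}). So $\Phi$ is continuous by Corollary \ref{cont}. Suppose conversely that $X_j\to X$ in $\mathcal G_S^{\rm aug}$, where $X$ has necks $c$. For each component $F$ of $S-c$, the ends of $X|_F$ are punctures by Theorem \ref{pole}. Proposition \ref{backward} gives $\Phi_F^{-1}(X_j|_F)\to\Phi_F^{-1}(X|_F)$, and so $\Phi^{-1}(X_j)\to\Phi^{-1}(X)$.

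Thus $\Phi$ is an equivariant homeomorphism. Taking the quotient by $MCG(S)$ gives the homeomorphism $\overline{\mathcal V}_g\to\mathcal R_S^{\rm aug}$.
\end{proof}

\end{document}
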